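\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Pc}{\mathcal P_2}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Ic}{\mathcal I}
\newcommand{\D}{\mathsf D}
\newcommand{\br}{{\boldsymbol\rho}}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
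\DeclareMathOperator{\dv}{div}

\title{A comparison principle for Wasserstein PDEs with controlled common noise and Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a comparison principle for semicontinuous viscosity solutions of second-order Bellman--Isaacs equations of filtering type on $\Pc(\R^d)$. The idiosyncratic and common noises have arbitrary dimension. Their coefficients depend on the state, the law and the controls, are only Lipschitz, and may degenerate. The equation may also contain the Kushner--Stratonovich terms of an unbounded Lipschitz observation function. The proof uses a smooth penalization that depends on finitely many moments and inherits the synchronous coupling inequality of a transport cost. As an application, we characterize the value functions of controlled filtering problems. We also prove comparison for mean field control, in which each particle controls its drift and both volatilities, when the idiosyncratic noise is nondegenerate. Two examples show that this nondegeneracy cannot be removed.
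\end{abstract}

{\small
\noindent\textbf{\textit{Keywords:}} Viscosity solutions; Wasserstein space; Isaacs equations; common noise; stochastic filtering; mean field control.

\smallskip
\noindent\textbf{\textit{2020 Mathematics Subject Classification:}} Primary 35D40, 35R15; Secondary 49L25, 49N80, 93E11.}

\tableofcontents

\section{Introduction}

In partially observed control, and in mean field control with common noise, the state of the dynamic programming equation is a conditional law. The equation is therefore of second order on a space of probability measures. In finite dimension, Bellman--Isaacs equations satisfy a comparison principle as soon as their coefficients are Lipschitz \cite{CIL}. This paper asks whether the same is true on the Wasserstein space when viscosity solutions are defined by smooth test functions.

Several approaches give partial answers. One can work in a Hilbert space of densities \cite{Lions,GS} or of random variables \cite{PW,BCFP}, and prove uniqueness for the equation posed there. Zhou, Touzi and Zhang \cite{ZTZ} treat degenerate Lipschitz Bellman equations with controlled common noise on a space of processes, using test functions with a singular part. On the Wasserstein space itself, particle approximations are used in \cite{CGKPR,BCEQTZ}, where the volatilities do not depend on the law and any common noise is uncontrolled. Fourier metrics are used in \cite{SY,BEZ,BEHZ1,DJS}, where any common noise does not depend on the state. Among these works, \cite{DJS} allows nonconvex first-order Hamiltonians on the torus. For the Kushner--Stratonovich equation, Martini \cite{Martini} studies the linear Kolmogorov equation. Wan and Xiong \cite{WX} give a comparison theorem for a stationary Bellman equation with state-dependent correlated noise.

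Our starting point is the work of Bayraktar, Ekren, He and Zhang \cite{BEHZ2}, who allow a common-noise coefficient $\sigma_0(x,\mu)$. They straighten the noise along the flow of this vector field and then apply a Fourier penalization. The state and the common noise are one-dimensional, and the control acts on the common noise through a scalar factor. Their filtering result requires uniform ellipticity, several bounded derivatives of the coefficients, and Lipschitz continuity in a negative Sobolev norm. A flow cannot straighten two fields that do not commute, or a field whose direction changes with the control. We therefore make no change of variables.

The first contribution is a new penalization. We project the two measures to a large torus, convolve them with trigonometric polynomials, add a small random mass to each, and average the resulting transport cost. The outcome is a smooth function of finitely many moments, so the finite-dimensional lemma of Ishii applies. It also satisfies the inequality that synchronous coupling gives for $W_2^2$ (Proposition~\ref{prop:coupling}). A version in which mass may change handles the observation terms.

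The second contribution is the comparison principle, Theorem~\ref{thm:comparison}, with the following consequences.
\begin{itemize}
\item Comparison holds for Isaacs equations of filtering type in all dimensions (Theorem~\ref{thm:isaacs}). Every coefficient may depend on the state, the law and the controls. Lipschitz continuity suffices, and neither ellipticity nor convexity is needed. Solutions are $W_2$-semicontinuous and may grow quadratically.
\item The value function of controlled filtering is the unique viscosity solution (Theorem~\ref{thm:value}). This removes the restrictions on dimension, smoothness, ellipticity and the form of $\sigma_0$ from \cite[Theorem~4.1]{BEHZ2}. It also covers correlated observations with an unbounded sensor.
\item When each particle chooses its own drift and both volatilities, comparison holds if the idiosyncratic noise is nondegenerate (Theorem~\ref{thm:mfc}). A nonconvex first-order term may be added.
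\end{itemize}
Without nondegeneracy the last statement is false, even for Lipschitz sub- and supersolutions (Proposition~\ref{prop:counter}).

Some ingredients have precedents. Gaussian smoothing of $W_2$ appears in \cite{CGKPR,WX}, and finite-dimensional reductions of equations on measures appear in \cite{CKLS,STZ}. Transport costs with variable mass come from \cite{LMS,CPSV}. Ellipticity is used to absorb the errors of a Wasserstein penalization in \cite{DS,BL}, there through an entropy term. Our variational principle follows the iteration of Borwein and Preiss \cite{BP}.

Section~\ref{sec:setting} introduces the equation and the penalization, and Section~\ref{sec:comparison} proves comparison. Section~\ref{sec:applications} contains the applications and Section~\ref{sec:counter} the counterexamples. The estimates for the penalization and the localization argument are proved in Appendices~\ref{app:pen} and~\ref{app:loc}.

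\subsection{Notation}

Fix $T>0$ and integers $d,d_0,d_1\ge1$. We write $\Pc=\Pc(\R^d)$ and
\[
\la f,\mu\ra=\int f\,d\mu,\qquad \|\mu\|^2=\la|x|^2,\mu\ra,\qquad \varpi(x,\mu)=1+|x|+\|\mu\|.
\]
Topological notions on $\Pc$ refer to $W_2$. A subset is relatively compact exactly when $|x|^2$ is uniformly integrable over it. On compact sets, $W_1$ and $W_2$ induce the same topology. Matrices carry the Frobenius norm. A modulus is a nondecreasing function $\omega\ge0$ with $\omega(0)=\omega(0+)=0$.

Fix a smooth function $\mathsf t$ on $\R^d$ with $0\le\mathsf t\le|x|^2$, equal to $0$ for $|x|\le1$ and to $|x|^2$ for $|x|\ge2$. Put $\mathsf t_R=R^2\mathsf t(\cdot/R)$. Then $|\nabla\mathsf t_R|\le C|x|$ and $|D^2\mathsf t_R|\le C$, uniformly in $R$.

\subsection{Measure derivatives}

For $\mathbf f=(f_1,\dots,f_N)\in C_b^\infty(\R^d;\R^N)$ put $P\mu=\la\mathbf f,\mu\ra$. A \emph{test function} has the form
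\[
\varphi(t,\mu)=g(t,P\mu)+\sum_i g_i(t)\la\chi_i,\mu\ra .
\]
The sum is finite, the functions $g,g_i,\chi_i$ are smooth, and each $D^2\chi_i$ is bounded. The derivatives in the measure variable are
\[
\delta_\mu\varphi(x)=\nabla_zg\cdot\mathbf f(x)+\sum_ig_i\chi_i(x),\qquad D_\mu\varphi=\nabla_x\delta_\mu\varphi,\qquad \delta^2_{\mu\mu}\varphi(x,y)=\mathbf f(x)\cdot D^2_zg\,\mathbf f(y).
\]

\section{The common-noise generator and the penalization}\label{sec:setting}

\subsection{The Wasserstein PDE}

For $\beta=(b,\sigma,\sigma_0,h)\in\mathbb B:=\R^d\times\R^{d\times d_1}\times\R^{d\times d_0}\times\R^{d_0}$, set
\[
\mathcal A^\beta f=b\cdot\nabla f+\tfrac12\tr\big((\sigma\sigma^\top+\sigma_0\sigma_0^\top)D^2f\big),\qquad \mathcal B^\beta f=\sigma_0^\top\nabla f+hf .
\]
A \emph{characteristic at $\mu$} is a law $\Gamma\in\Pc(\R^d\times\mathbb B)$ with first marginal $\mu$ and $\int h\,d\Gamma=0$. It records the coefficients seen by the particles. Let $\mathbf A_\Gamma\in\R^N$ and $\mathbf B_\Gamma\in\R^{N\times d_0}$ have rows $\int\mathcal A^\beta f_i(x)\,d\Gamma$ and $\int\mathcal B^\beta f_i(x)^\top d\Gamma$. The generator of $\Gamma$ is
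\[
\Lc^\Gamma\varphi=\int\mathcal A^\beta\delta_\mu\varphi(x)\,d\Gamma+\tfrac12\tr\big(\mathbf B_\Gamma^\top D_z^2g\,\mathbf B_\Gamma\big).
\]
When $h=0$ and $\beta$ is a function of $x$, the terms containing $\sigma_0$ add up to $\frac12\mathcal H_{\sigma_0}\varphi$, where $\mathcal H_{\sigma_0}$ is the common-noise Hessian of \cite{BEHZ2}. For general $h$, this is the generator of the Kushner--Stratonovich equation.

We study
\begin{equation}\label{eq:pde}
-\pa_tu(t,\mu)-G\big(t,\mu,u(t,\cdot)\big)=0,\qquad(t,\mu)\in[0,T)\times\Pc,
\end{equation}
where the real number $G(t,\mu,\varphi)$ is defined for each time-independent test function $\varphi$.

\begin{definition}\label{def:visc}
A \emph{subsolution} of \eqref{eq:pde} is an upper semicontinuous function $u:[0,T]\times\Pc\to\R$ with $u\le C(1+\|\mu\|^2)$ and the following property. If $\varphi$ is a test function and $u-\varphi$ has a global maximum at $(t,\mu)$ with $t<T$, then
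\[
-\pa_t\varphi(t,\mu)-G(t,\mu,\varphi(t,\cdot))\le0 .
\]
\emph{Supersolutions} are defined symmetrically. A \emph{solution} is both.
\end{definition}

\begin{remark}
Using few test functions makes a comparison theorem stronger. In \cite{BEHZ2} one tests the composition $\bar u(t,\mu,m)$ of $u$ with a flow. A maximum of $u-\varphi$ at $(t,\mu)$ gives a maximum of $\bar u-\bar\varphi$ at $(t,\mu,0)$. At $m=0$ the flow is the identity, and the inequality required in \cite{BEHZ2} is the one above. Thus Definition~\ref{def:visc} includes the bounded sub- and supersolutions considered there.
\end{remark}

Let $\Psi(\mu,\nu)=\psi(P\mu,P\nu)$ with $\psi$ smooth, and let $\Gamma,\Gamma'$ be characteristics at $\mu,\nu$. The generator of the pair, driven by a single common noise, is
\[
\Lc^{\Gamma,\Gamma'}\Psi=\nabla\psi\cdot\binom{\mathbf A_\Gamma}{\mathbf A_{\Gamma'}}+\tfrac12\tr\bigg[\binom{\mathbf B_\Gamma}{\mathbf B_{\Gamma'}}^{\!\top}D^2\psi\binom{\mathbf B_\Gamma}{\mathbf B_{\Gamma'}}\bigg].
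\]
We call $\varphi=g(P\cdot)$ and $\varphi'=g'(P\cdot)$ an \emph{$\alpha$-adapted pair for $\Psi$ at $(\mu,\nu)$} if $g(z)-g'(z')-\alpha\psi(z,z')$ has zero gradient and nonpositive Hessian at $(P\mu,P\nu)$. For such a pair,
\begin{equation}\label{eq:adapted}
\Lc^\Gamma\varphi-\Lc^{\Gamma'}\varphi'\le\alpha\,\Lc^{\Gamma,\Gamma'}\Psi .
\end{equation}

\subsection{The penalization}\label{sec:pen}

The construction depends on a type $q\in\{1,2\}$, an integer $n\ge1$, widths $\varsigma,\varsigma'\in(0,1/n]$ and a mass $\eta\in(0,n^{-3}]$. Type $2$ will be used when $h=0$, and type $1$ in general.

\medskip\noindent\emph{Smoothing.}
Let $\T=\R^d/4n\mathbb Z^d$, with distance $|\cdot|_\T$. Let $\gamma_\varsigma$ be the periodization of the density of $\mathcal N(0,\varsigma^2I_d)$. Choose a nonconstant symmetric partial sum $k$ of its Fourier series such that
\[
\tfrac12\gamma_\varsigma\le k\le2\gamma_\varsigma .
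\]
Then $k$ is an even, strictly positive probability density, and $\int|z|_\T^2k\le2d\varsigma^2$. Define $k'$ from $\varsigma'$ in the same way. Let $E$ be the space of real trigonometric polynomials on $\T$ of degree at most the larger of the degrees of $k$ and $k'$. Let $\mathbf f$ be a basis of its mean-zero elements. Then $k*\mu$ and $k'*\mu$ belong to $E$ and are affine functions of $P\mu$.

\medskip\noindent\emph{Transport cost.}
Let $\varrho,\varrho'\in E$ be nonnegative, with mass $1+\eta$. A \emph{weighted coupling} is a random vector $(U,M,U',M')$ in $(\T\times\R_+)^2$ such that
\[
\E[Mf(U)]=\int f\varrho,\qquad\E[M'f(U')]=\int f\varrho'\qquad\text{for all bounded Borel }f.
\]
If $q=2$ we also require $M=M'$. Let $Z\in\R^d$ be a shortest representative of $U-U'$. With the convention $0/0=0$, put
\[
m=\frac{2MM'}{M+M'},\qquad c=\frac{(M-M')^2}{M+M'}+m\,\ell(Z)=M+M'-m\,(2-\ell(Z)).
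\]
Here $\ell$, and a weight $\mathsf w$ used below, are given by
\[
\ell(z)=|z|^2,\quad\mathsf w=1\quad(q=2);\qquad
\ell(z)=2(1-e^{-|z|^2}),\quad\mathsf w(z)=(1+|z|^2)e^{-|z|^2}\quad(q=1).
\]
In both cases
\begin{equation}\label{eq:elementary}
M\wedge M'\le m\le2(M\wedge M'),\qquad\mathsf w\le1,\qquad\mathsf w(z)|z|^2\le C\ell(z).
\end{equation}
Let $\D(\varrho,\varrho')=\inf\E[c]$. The cost is homogeneous of degree one in $(M,M')$. After tilting the probability by $M+M'$, we may therefore assume that $M+M'=2(1+\eta)$. The laws then range over a compact set, so the infimum is attained and $\D$ is bounded and lower semicontinuous. Optimal couplings are always normalized in this way. For $q=2$, $\D$ is the usual quadratic transport cost.

\medskip\noindent\emph{Averaging.}
Let $\Theta$ be a probability measure with a smooth density on the affine space $\{\rho\in E:\int\rho=\eta\}$, supported in $\{0\le\rho\le2\eta/|\T|\}$. For $\br=(\rho,\rho')$ in the support of $\Theta\otimes\Theta$, define
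\begin{equation}\label{eq:Psi}
\D_\br(\mu,\nu)=\D(k*\mu+\rho,\ k'*\nu+\rho'),\qquad\Psi(\mu,\nu)=\iint\D_\br(\mu,\nu)\,\Theta(d\rho)\Theta(d\rho').
\end{equation}
Extend $\D$ by zero to pairs that are not both nonnegative. The integral is then a finite-dimensional convolution of a bounded Borel function with a $C_c^\infty$ function. Hence $\Psi=\psi(P\mu,P\nu)$ with $\psi\ge0$ smooth on $\R^{2N}$. A \emph{penalizing sequence} $(\Psi_n)$ consists of one such function for each $n$, all of the same type.

\medskip\noindent\emph{Lifts.}
Let $\Gamma,\Gamma'$ be characteristics at $\mu,\nu$. A \emph{lift} is an optimal coupling for $\D_\br(\mu,\nu)$, together with random variables $(I,X,\beta)$ and $(I',Y,\beta')$ in $\{0,1\}\times\R^d\times\mathbb B$, such that
\begin{equation}\label{eq:lift}
\E[MI\,F(X,\beta,U)]=\iint F(x,\beta,u)\,k(u-x)\,du\,\Gamma(dx,d\beta)
\end{equation}
for all bounded Borel $F$, and likewise for $(M',I',Y,\beta',U',k',\Gamma')$. It follows that $\E[M(1-I)f(U)]=\int f\rho$. Lifts exist: given the coupling, take $I=1$ and $(X,\beta)\in(dx,d\beta)$ with probability $k(U-x)\Gamma(dx,d\beta)/(k*\mu+\rho)(U)$, and otherwise take $I=0$. Do the same on the other side. For a lift we write
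\begin{gather*}
\Gc=\{I=I'=1,\ |X|\le n,\ |Y|\le n\},\\
\Ec=I|U-X|_\T+I'|U'-Y|_\T+\one_{\Gc^c}\big(I(1+|X|)+I'(1+|Y|)\big),\qquad\Rc=|Z|+W_q(\mu,\nu)+\Ec .
\end{gather*}
On $\Gc$ we have $|X-Y|=|X-Y|_\T\le|Z|+\Ec$. Therefore
\begin{equation}\label{eq:R}
|X-Y|+W_q(\mu,\nu)\le\Rc\ \text{ on }\Gc,\qquad I(1+|X|)+I'(1+|Y|)\le\Rc\ \text{ on }\Gc^c .
\end{equation}

The next three results are proved in Appendix~\ref{app:pen}.

\begin{lemma}\label{lem:geometry}
Let $K\subset\Pc$ be compact. There are a constant $C_K$ and a sequence $\e_n\to0$, depending only on $K$ and $d$, such that for all $\mu,\nu\in K$, all $\br$ and all lifts,
\[
\D_\br(\mu,\mu)\le\e_n,\qquad W_q^2(\mu,\nu)+\E[m\,\mathsf w(Z)\Rc^2]\le C_K\D_\br(\mu,\nu)+\e_n .
\]
In particular $\Psi(\mu,\mu)\le\e_n$ and $W_q^2\le C_K\Psi+\e_n$ on $K\times K$.
\end{lemma}

\begin{proposition}[Coupling inequality]\label{prop:coupling}
Let $\Gamma,\Gamma'$ be characteristics at $\mu,\nu$. Assume that under both of them $h=0$ if $q=2$, and $|\sigma_0|\le L$ if $q=1$. Suppose that for every $\br$ there is a lift with
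\[
\E\big[m\,\mathsf w(Z)\,|I\beta-I'\beta'|^2\big]\le C_1\D_\br(\mu,\nu)+C_2 .
\]
Then $\Lc^{\Gamma,\Gamma'}\Psi\le C\big((1+C_1)\Psi(\mu,\nu)+C_2\big)$, where $C$ depends only on $d$ and $L$.
\end{proposition}

The last estimate is needed only for mean field control. It says that the coupling is nearly deterministic unless the Laplacian of the penalization is very negative.

\begin{lemma}\label{lem:det}
Let $q=2$ and fix $n,k,k'$. If $\eta$ is small enough, the following holds for all $\mu,\nu\in\Pc$, all $\br$ and all lifts. Put
\[
p=D_\mu\Psi(\mu,\nu),\quad p'=-D_\nu\Psi(\mu,\nu),\quad\Ic=4d-\la\dv p,\mu\ra,\quad\Ic'=4d+\la\dv p',\nu\ra .
\]
Then $\Ic,\Ic'\ge2d$ and, with $C$ depending only on $d$,
\[
\E\big[MI\,|2Z-p(X)|\big]\le C\varsigma\,\Ic,\qquad\E\big[MI'\,|2Z-p'(Y)|\big]\le C\varsigma'\,\Ic' .
\]
\end{lemma}

\section{Ishii's lemma and comparison}\label{sec:comparison}

We isolate the properties of $G$ that the proof uses. They are verified in Section~\ref{sec:applications}.

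\begin{assumption}\label{ass:G}
\begin{enumerate}[(i)]
\item For each $\mathbf f$ there is a continuous function $G_P$ with
\[
G(t,\mu,g(P\cdot))=G_P\big(t,\mu,\nabla g(P\mu),D^2g(P\mu)\big).
\]
For $(t,\mu)$ in a compact set, $G_P$ is uniformly Lipschitz in its last argument.
\item There is a constant $C_G$ such that, for every test function $\varphi$ and every smooth $\chi$ with bounded Hessian,
\[
|G(t,\mu,\varphi+\la\chi,\cdot\ra)-G(t,\mu,\varphi)|\le C_G\big\la\varpi|\nabla\chi|+\varpi^2|D^2\chi|,\mu\big\ra .
\]
\item There is a penalizing sequence $(\Psi_n)$ with the following property. For every compact $K\subset\Pc$ there are $\Lambda>0$, a modulus $\omega_K$ and $\e_n\to0$ such that
\[
G(t,\mu,\varphi)-G(s,\nu,\varphi')\le\alpha\big(\Lambda\Psi_n(\mu,\nu)+\e_n+\omega_K(|t-s|)\big)+\omega_K(1/\alpha)
\]
for all large $n$, all $\alpha\ge1$, $t,s\in[0,T]$, $\mu,\nu\in K$, and all $\alpha$-adapted pairs for $\Psi_n$ at $(\mu,\nu)$.
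\end{enumerate}
\end{assumption}

To obtain compactness in $W_2$ we penalize by a superquadratic moment. Such a moment is not a test function. The following lemma, proved in Appendix~\ref{app:loc}, shows that it can still be used.

\begin{lemma}[Localization]\label{lem:loc}
Let Assumption~\ref{ass:G}(i)--(ii) hold. Let $u$ be a subsolution, $v$ a supersolution and $\mu_0\in\Pc$. There are $\Lambda_0>0$ and a function $\vartheta\ge1$ with $\la\vartheta,\mu_0\ra<\infty$ such that, for every $\delta>0$, the extended-valued functions
\[
\tilde u=u-\delta e^{-\Lambda_0t}\la\vartheta,\mu\ra,\qquad\tilde v=v+\delta e^{-\Lambda_0t}\la\vartheta,\mu\ra
\]
have the following properties, with $\delta'=\delta e^{-\Lambda_0T}$.
\begin{enumerate}[(a)]
\item The superlevel sets of $\tilde u$ and $-\tilde v$ are compact.
\item Let $\varphi=g(t,P\mu)$. If all maximizers of $\tilde u-\varphi$ have $t<T$, then $-\pa_t\varphi-G(t,\mu,\varphi)\le-\delta'$ at one of them. The symmetric statement holds for $\tilde v$.
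\end{enumerate}
\end{lemma}

\begin{lemma}[Ishii's lemma]\label{lem:ishii}
In the setting of Lemma~\ref{lem:loc}, let $\Psi$ be as in \eqref{eq:Psi} and let $\alpha,\Lambda>0$. Suppose that
\begin{equation}\label{eq:double}
\tilde u(t,\mu)-\tilde v(s,\nu)-\alpha e^{-\Lambda t}\Psi(\mu,\nu)-n|t-s|^2
\end{equation}
has a positive maximum, and that all its maximizers have $t,s<T$. Then for every $\e>0$ there are a maximizer $(t,\mu,s,\nu)$ and an $\alpha e^{-\Lambda t}$-adapted pair for $\Psi$ at $(\mu,\nu)$ such that
\[
\Lambda\alpha e^{-\Lambda t}\Psi(\mu,\nu)+2\delta'\le G(t,\mu,\varphi)-G(s,\nu,\varphi')+\e .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Projection.}
Let $C_0>0$ be an upper bound for $\tilde u$ and $-\tilde v$. On $\R\times\R^N$ define
\[
\mathbf u(t,z)=(-C_0-1)\vee\sup_{P\mu=z}\tilde u(t,\mu),\qquad\mathbf v(s,z')=(C_0+1)\wedge\inf_{P\nu=z'}\tilde v(s,\nu).
\]
The supremum is $-\infty$ and the infimum is $+\infty$ if the fiber is empty or the time lies outside $[0,T]$. By Lemma~\ref{lem:loc}(a), $\mathbf u$ and $-\mathbf v$ are bounded and upper semicontinuous. The supremum is attained wherever $\mathbf u>-C_0-1$, and similarly for $\mathbf v$.

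Let $y=(t,z)$ satisfy $t<T$ and $\mathbf u(y)>-C_0-1$, and let $(\mathbf p,\mathbf X)\in\bar J^{2,+}\mathbf u(y)$. We claim that there is $\mu$ with
\begin{equation}\label{eq:projected}
P\mu=z,\qquad\tilde u(t,\mu)=\mathbf u(y),\qquad-\mathbf p_t-G_P(t,\mu,\mathbf p_z,\mathbf X_{zz})\le-\delta' .
\end{equation}
Suppose first that $(\mathbf p,\mathbf X)\in J^{2,+}\mathbf u(y)$. For $\e'>0$ put
\[
g(y+\xi)=\mathbf p\cdot\xi+\tfrac12\xi\cdot(\mathbf X+\e'I)\xi+C|\xi|^4 .
\]
For large $C$, the point $y$ is the strict global maximizer of $\mathbf u-g$. The maximizers of $\tilde u-g(\cdot,P\cdot)$ are then exactly the points $(t,\mu)$ satisfying the first two conditions in \eqref{eq:projected}. Lemma~\ref{lem:loc}(b) gives the third condition with $\mathbf X+\e'I$ in place of $\mathbf X$.

The measures so obtained lie in a compact set, $G_P$ is continuous, and $\tilde u$ is upper semicontinuous. We can therefore let $\e'\to0$ and then pass to the closure of the jet. This proves the claim. The symmetric claim holds for $\mathbf v$.

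\emph{Step 2: The finite-dimensional lemma.}
Put $\Xi=\alpha e^{-\Lambda t}\psi(z,z')+n|t-s|^2\ge0$. Where one of the two truncations is active, $\mathbf u-\mathbf v-\Xi\le-1$. Hence $\mathbf u-\mathbf v-\Xi$ is maximal at the projection $(t,z,s,z')$ of any maximizer of \eqref{eq:double}. By \cite[Theorem~3.2]{CIL}, for every $\e'>0$ there are $\mathbf X,\mathbf Y$ with
\[
(\nabla_{t,z}\Xi,\mathbf X)\in\bar J^{2,+}\mathbf u(t,z),\qquad(-\nabla_{s,z'}\Xi,\mathbf Y)\in\bar J^{2,-}\mathbf v(s,z'),\qquad\begin{pmatrix}\mathbf X&0\\0&-\mathbf Y\end{pmatrix}\le D^2\Xi+\e'I .
\]
Step 1 provides $\mu$ and $\nu$ such that $(t,\mu,s,\nu)$ maximizes \eqref{eq:double} and
\[
-\pa_t\Xi-\pa_s\Xi+2\delta'\le G_P(t,\mu,\nabla_z\Xi,\mathbf X_{zz})-G_P(s,\nu,-\nabla_{z'}\Xi,\mathbf Y_{z'z'}).
\]
We have $-\pa_t\Xi-\pa_s\Xi=\Lambda\alpha e^{-\Lambda t}\Psi$. The quadratic polynomials with these gradients, and with Hessians $\mathbf X_{zz}-\e'I$ and $\mathbf Y_{z'z'}+\e'I$, form an adapted pair. The set of maximizers is compact, so by Assumption~\ref{ass:G}(i) the shift of the Hessians costs $O(\e')$.
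\end{proof}

\begin{theorem}[Comparison principle]\label{thm:comparison}
Let Assumption~\ref{ass:G} hold. If $u$ is a subsolution and $v$ a supersolution of \eqref{eq:pde} with $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$ on $[0,T]\times\Pc$.
\end{theorem}

\begin{proof}
\emph{Step 1: Localization.}
Suppose that $(u-v)(t_0,\mu_0)>0$. Apply Lemma~\ref{lem:loc} with $\delta$ so small that $2c_0:=(\tilde u-\tilde v)(t_0,\mu_0)>0$. With $C_0$ as above, let $K$ be the set of $\mu$ such that $\tilde u(t,\mu)\ge-C_0$ or $-\tilde v(t,\mu)\ge-C_0$ for some $t$. This set is compact and contains $\mu_0$. Take $\Lambda,\omega_K,\e_n$ from Assumption~\ref{ass:G}(iii), enlarging $\e_n$ so that Lemma~\ref{lem:geometry} holds too.

\emph{Step 2: Doubling the variables.}
Let $\alpha\ge e^{\Lambda T}$ and consider \eqref{eq:double} with $\Psi=\Psi_n$. Since $\Psi_n(\mu_0,\mu_0)\to0$, its maximum is at least $c_0$ for large $n$. Every maximizer then satisfies $\mu,\nu\in K$ and
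\[
|t-s|^2\le\frac{2C_0}n,\qquad W_1^2(\mu,\nu)\le\frac{2C_0C_Ke^{\Lambda T}}\alpha+\e_n .
\]
By semicontinuity, compactness and the terminal inequality, there is $\e_0>0$ such that $u(t,\mu)-v(s,\nu)<c_0$ whenever $\mu,\nu\in K$, $t,s\ge T-\e_0$ and $W_1(\mu,\nu)\le\e_0$. So if $\alpha$ is large, and then $n$ is large, all maximizers have $t,s<T$.

\emph{Step 3: Contradiction.}
Apply Lemma~\ref{lem:ishii}, and then Assumption~\ref{ass:G}(iii) with $\alpha e^{-\Lambda t}$ in place of $\alpha$. The terms containing $\Psi_n$ cancel, which leaves
\[
2\delta'\le\alpha\Big(\e_n+\omega_K\big(\sqrt{2C_0/n}\big)\Big)+\omega_K(e^{\Lambda T}/\alpha)+\e .
\]
Letting $\e\to0$, then $n\to\infty$, then $\alpha\to\infty$ gives a contradiction.
\end{proof}

The structure condition of \cite[Theorem~3.1]{BEHZ2} is stated for a transformed Hamiltonian, and we do not claim that it implies Assumption~\ref{ass:G}. The equations to which that theorem is applied in \cite{BEHZ2} are special cases of Theorem~\ref{thm:isaacs} below.

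\section{Filtering and mean field control applications}\label{sec:applications}

\subsection{Isaacs equations of filtering type}

Let $A$ be a nonempty set and let $\beta=(b,\sigma,\sigma_0,h):[0,T]\times\R^d\times\Pc\times A\to\mathbb B$.

\begin{assumption}\label{ass:coef}
There are $L>0$, a modulus $\omega$ and $q\in\{1,2\}$ such that $|\beta(t,x,\mu,a)|\le L\varpi(x,\mu)$ and
\[
|\beta(t,x,\mu,a)-\beta(s,y,\nu,a)|\le L\big(|x-y|+W_q(\mu,\nu)\big)+\omega(|t-s|)\varpi(x,\mu).
\]
If $q=2$, then $h=0$. If $q=1$, then $|\sigma_0|\le L$.
\end{assumption}

Replacing $h$ by $h-\la h(t,\cdot,\mu,a),\mu\ra$ preserves this assumption, with a larger $L$ and $\omega$. After this centering, let $\Gamma^a_{t,\mu}$ be the image of $\mu$ under $x\mapsto(x,\beta(t,x,\mu,a))$. Write $\Lc^a_{t,\mu}$ for its generator.

\begin{theorem}\label{thm:isaacs}
Let Assumption~\ref{ass:coef} hold with $A=A_1\times A_2$. Let the functions $r(\cdot,\cdot,a)$, $a\in A$, be uniformly bounded and equicontinuous on compact subsets of $[0,T]\times\Pc$. Then
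\[
G(t,\mu,\varphi)=\inf_{a_1\in A_1}\sup_{a_2\in A_2}\big\{\Lc^{(a_1,a_2)}_{t,\mu}\varphi+r(t,\mu,a_1,a_2)\big\}
\]
satisfies Assumption~\ref{ass:G}. In particular, comparison holds for \eqref{eq:pde}.
\end{theorem}

\begin{proof}
For $\Gamma=\Gamma^a_{t,\mu}$, the quantities $\mathbf A_\Gamma$ and $\mathbf B_\Gamma$ are bounded on compact sets. They are continuous in $(t,\mu)$ uniformly in $a$, as one sees by coupling a convergent sequence of measures in $L^2$ and using uniform integrability. This gives (i). Condition (ii) follows from the growth bound, because a linear functional does not change the Hessian of $g$.

For (iii), take any penalizing sequence of type $q$. Let $\mu,\nu\in K$ and $a\in A$, and take a lift for $\Gamma=\Gamma^a_{t,\mu}$ and $\Gamma'=\Gamma^a_{s,\nu}$. Use the Lipschitz bound on $\Gc$ and the growth bound on $\Gc^c$. By \eqref{eq:R},
\begin{equation}\label{eq:mismatch}
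|I\beta-I'\beta'|\le C\Rc+C\omega(|t-s|)\,I(1+|X|).
\end{equation}
Here and below, $C$ depends only on $K$ and the data. By \eqref{eq:elementary} and \eqref{eq:lift}, $\E[mI(1+|X|)^2]\le C$. Lemma~\ref{lem:geometry} and Proposition~\ref{prop:coupling} now give, uniformly in $a$,
\begin{equation}\label{eq:key}
\Lc^{\Gamma,\Gamma'}\Psi_n\le C\big(\Psi_n+\e_n+\omega(|t-s|)^2\big).
\end{equation}
For a suitable modulus $\omega_r$, and with $x$ ranging over $[0,\operatorname{diam}K]$,
\begin{align*}
r(t,\mu,a)-r(s,\nu,a)&\le\omega_r(|t-s|)+\omega_r(W_1(\mu,\nu))\\
&\le\omega_r(|t-s|)+\alpha(C_K\Psi_n+\e_n)+\sup_x\big(\omega_r(x)-\alpha x^2\big).
\end{align*}
The last term tends to $0$ as $\alpha\to\infty$. A difference of two inf-sups is at most the supremum of the differences. So (iii) follows from \eqref{eq:adapted} and \eqref{eq:key}.
\end{proof}

\subsection{Controlled filtering}

Let $A$ be a compact metric space. Let $\beta$ be continuous and independent of time, and let it satisfy Assumption~\ref{ass:coef}. Let $r(x,\mu,a)$ and $l(x)$ be bounded, continuous, and Lipschitz in $(x,\mu)$ uniformly in $a$. Consider the signal, observation and filter
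\[
dX_s=b\,ds+\sigma\,dB_s+\sigma_0\,dW_s,\qquad dY_s=h\,ds+dW_s,\qquad\pi_s=\operatorname{Law}(X_s\mid\mathcal F^Y_s).
\]
The coefficients are evaluated at $(X_s,\pi_s,a_s)$, and $h$ is not centered here. The Brownian motions $B,W$ and the initial value $X_t\sim\mu$ are independent. Controls $\mathbf a=(a_s)$ are progressively measurable for the observation filtration. Put
\[
J(t,\mu,\mathbf a)=\E\Big[\int_t^Tr(X_s,\pi_s,a_s)\,ds+l(X_T)\Big],\qquad\mathsf v(t,\mu)=\inf_{\mathbf a}J(t,\mu,\mathbf a).
\]
We consider two cases.
\begin{enumerate}[(A)]
\item $q=2$ and $h=0$. This contains the problem of \cite[Section~4.1]{BEHZ2}.
\item $q=1$, and $\beta$ and $r$ do not depend on $\mu$. This is the classical partially observed problem with correlated noise.
\end{enumerate}
In case (B) we use the usual weak formulation. One solves $dX=(b-\sigma_0h)\,ds+\sigma\,dB+\sigma_0\,dY$ under a reference probability for which $(B,Y)$ is a Brownian motion. One then changes measure by the stochastic exponential of $\int h\cdot dY$. The drift $b-\sigma_0h$ is locally Lipschitz with linear growth. The exponential is a martingale, by localization and the second-moment bound for the signal.

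\begin{theorem}[Viscosity solution]\label{thm:value}
In both cases $\mathsf v$ is continuous, and it is the unique solution of
\[
-\pa_t\mathsf v-\inf_{a\in A}\big\{\Lc^a_{t,\mu}\mathsf v+\la r(\cdot,\mu,a),\mu\ra\big\}=0,\qquad\mathsf v(T,\mu)=\la l,\mu\ra .
\]
\end{theorem}

\begin{proof}
Uniqueness follows from Theorem~\ref{thm:isaacs}.

\emph{Step 1: Dynamic programming.}
We claim that $\mathsf v$ is continuous and that, for $t\le s\le T$,
\begin{equation}\label{eq:dpp}
\mathsf v(t,\mu)=\inf_{\mathbf a}\E\Big[\int_t^s\la r(\cdot,\pi_\tau,a_\tau),\pi_\tau\ra\,d\tau+\mathsf v(s,\pi_s)\Big].
\end{equation}
In case (A), both statements are proved by Pham and Wei \cite[Section~3]{PW}. Their hypotheses are that $b,\sigma,\sigma_0$ are continuous in $a$, Lipschitz in $(x,\mu)$ for $W_2$ uniformly in $a$, and bounded at $(0,\delta_0)$, and that the costs are continuous and locally Lipschitz with quadratic growth. These hypotheses hold here.

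In case (B), $J(t,\mu,\mathbf a)=\la j(t,\cdot,\mathbf a),\mu\ra$, where $j(t,x,\mathbf a)$ is the cost from $\delta_x$. Let $X^x,X^y$ be two signals with the same control on the reference space, and let $\mathbb P^x,\mathbb P^y$ be the corresponding measures. Under $\mathbb P^x$, the process $X^y$ solves the signal equation with the extra drift $\sigma_0(X^y)(h(X^x)-h(X^y))$. Since $\sigma_0$ is bounded, $\E^x\sup|X^x-X^y|^2\le C|x-y|^2$. The relative entropy of $\mathbb P^x$ with respect to $\mathbb P^y$ is therefore
\[
\tfrac12\E^x\int_t^T|h(X^x)-h(X^y)|^2ds\le C|x-y|^2 .
\]
By Pinsker's inequality, $j$ is Lipschitz in $x$. So $J$ is $W_1$-Lipschitz, uniformly in $(t,\mathbf a)$. Changing the horizon by $\tau$ changes $J$ by at most $C(1+\|\mu\|)\sqrt\tau$. As the problem is time-homogeneous, $\mathsf v$ is continuous.

Given the past at time $s$, the remaining cost is $j(s,X_s,\mathbf a^{s,Y})$, where $\mathbf a^{s,Y}$ is the control with the observation path frozen up to time $s$. This is the pseudo-Markov property \cite{CTT}. Conditioning on $\mathcal F^Y_s$ turns it into $J(s,\pi_s,\mathbf a^{s,Y})$, which gives ``$\ge$'' in \eqref{eq:dpp}. For the converse, split $\Pc$ into countably many Borel sets of small $W_1$-diameter. By the Lipschitz bound, one control is nearly optimal from time $s$ on each set. Paste these controls according to the value of $\pi_s$.

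\emph{Step 2: The viscosity property.}
For $f\in C_b^2$, the filtering equation \cite{FKK} reads
\[
d\la f,\pi_s\ra=\la\mathcal A^\beta f,\pi_s\ra\,ds+\la\mathcal B^\beta f,\pi_s\ra\cdot dN_s,
\]
where $h$ is now centered and $N$ is the innovation Brownian motion. For the linear terms of a test function we use $\E\la\chi,\pi_s\ra=\E\chi(X_s)$. It\^o's formula then gives
\[
\E\Big[\int_t^s\la r,\pi_\tau\ra\,d\tau+\varphi(s,\pi_s)\Big]-\varphi(t,\mu)=\E\int_t^sF(\tau,\pi_\tau,a_\tau)\,d\tau,
\]
where $F=\pa_t\varphi+\Lc^a_{t,\mu}\varphi+\la r,\mu\ra$. The function $F$ is continuous in $(t,\mu)$ uniformly in $a$, and $|F|\le C(1+\|\mu\|^2)$. Uniformly in the control and in $R$, and for $f\in C_c^\infty$,
\[
\E|\la f,\pi_\tau-\mu\ra|\le C_f\sqrt{\tau-t},\qquad\E\la\mathsf t_R,\pi_\tau\ra\le\la\mathsf t_R,\mu\ra+C(\tau-t).
\]
Since $|x|^2-\mathsf t_R\in C_c^\infty$, it follows that $\pi_\tau\to\mu$ in probability for $W_2$ and $\|\pi_\tau\|^2\to\|\mu\|^2$ in $L^1$ as $\tau\downarrow t$, uniformly in the control. Hence
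\[
\inf_{\mathbf a}\E\int_t^sF(\tau,\pi_\tau,a_\tau)\,d\tau=(s-t)\inf_aF(t,\mu,a)+o(s-t).
\]
If $\varphi$ touches $\mathsf v$ globally from above at $(t,\mu)$, then \eqref{eq:dpp} shows that the left side is nonnegative. If it touches from below, the left side is nonpositive. These are the two viscosity inequalities.
\end{proof}

\subsection{Mean field control with common noise}

When every particle chooses its own control, the Hamiltonian is an infimum over feedback laws. Let $A$ be a Polish space, and let $\beta$ be Borel and satisfy Assumption~\ref{ass:coef} with $q=2$. For a probability kernel $\kappa(x,da)$, let $\Gamma^\kappa_{t,\mu}$ be the law of $(x,\beta(t,x,\mu,a))$ under $\mu(dx)\kappa(x,da)$. Consider
\begin{equation}\label{eq:Gmf}
\begin{split}
G(t,\mu,\varphi)={}&\lambda\la\dv D_\mu\varphi,\mu\ra+\big\la H(t,\cdot,\mu,D_\mu\varphi),\mu\big\ra\\
&+\inf_\kappa\Big\{\Lc^{\Gamma^\kappa_{t,\mu}}\varphi+\iint r(t,x,\mu,a)\,\kappa(x,da)\mu(dx)\Big\}.
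\end{split}
\end{equation}
A bounded, uniformly elliptic idiosyncratic volatility can be put in this form by taking the Lipschitz square root of $\sigma\sigma^\top-2\lambda I_d$ for small $\lambda$. The function $H$ need not be convex or concave.

\begin{theorem}\label{thm:mfc}
Let $\lambda>0$, and let $r$ and $H(\cdot,\cdot,\cdot,0)$ be bounded and Borel. With $\mathsf d=L(|x-y|+W_2(\mu,\nu))+\omega(|t-s|)$, assume that
\begin{gather*}
|r(t,x,\mu,a)-r(s,y,\nu,a)|\le\mathsf d,\\
|H(t,x,\mu,p)-H(s,y,\nu,p')|\le L|p-p'|+(1+|p|)\mathsf d .
\end{gather*}
Then \eqref{eq:Gmf} satisfies Assumption~\ref{ass:G}. In particular, comparison holds for \eqref{eq:pde}.
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are checked as in Theorem~\ref{thm:isaacs}. For the continuity of the infimum, a kernel $\kappa'$ at $\nu$ is transferred to $\mu$ by $\kappa(x,\cdot)=\int\kappa'(y,\cdot)\pi(dy\mid x)$, with $\pi$ an optimal plan. We prove (iii).

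\emph{Step 1: Two scales.}
Take $q=2$ and $\varsigma'=1/n$, and choose $k'$. Put
\[
L_n=2\|\nabla k'\|_\infty/\min k',\qquad\varsigma=n^{-3}/(1+L_n).
\]
Choose $k$, and then $\eta$ as in Lemma~\ref{lem:det}. Let $(\varphi,\varphi')$ be $\alpha$-adapted for $\Psi_n$ at $(\mu,\nu)\in K^2$. In the notation of that lemma, $D_\mu\varphi(\mu)=\alpha p$ and $D_\mu\varphi'(\nu)=\alpha p'$. Write $\omega=\omega(|t-s|)$ and
\[
\mathcal Q=\Psi_n(\mu,\nu)+\e_n+\omega^2+n^{-1}(\Ic+\Ic').
\]

\emph{Step 2: Transfer of the control.}
Given a kernel $\kappa'$ at $\nu$, define for $u\in\T$
\[
\Pi_u(dy,da)=\frac{k'(u-y)}{(k'*\nu)(u)}\,\nu(dy)\kappa'(y,da).
\]
The map $u\mapsto\Pi_u$ is $L_n$-Lipschitz in total variation. Let $S(x)\in\T$ be the class of $x-p(x)/2$, and let $\kappa(x,\cdot)$ be the second marginal of $\Pi_{S(x)}$. This kernel does not depend on $\br$.

For each $\br$, take an optimal coupling and sample $(I,X)$ and $I'$ as in Section~\ref{sec:pen}. Given these variables, sample $(Y,a')\sim\Pi_{U'}$ and $(\tilde Y,a)\sim\Pi_{S(X)}$ from a maximal coupling. With $\beta=\beta(t,X,\mu,a)$ and $\beta'=\beta(s,Y,\nu,a')$, this is a lift for $\Gamma=\Gamma^\kappa_{t,\mu}$ and $\Gamma'=\Gamma^{\kappa'}_{s,\nu}$. Since $U'=U-Z$, Lemma~\ref{lem:det} gives
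\begin{equation}\label{eq:differ}
\E[MI\one_{a\ne a'}]\le L_n\E\big[MI\big(|U-X|_\T+|Z-p(X)/2|\big)\big]\le CL_n\varsigma\,\Ic\le Cn^{-3}\Ic .
\end{equation}
The bound \eqref{eq:mismatch} holds except on $\Gc\cap\{a\ne a'\}$, and there $|\beta-\beta'|\le Cn$. So Lemma~\ref{lem:geometry}, \eqref{eq:differ} and Proposition~\ref{prop:coupling} give $\Lc^{\Gamma,\Gamma'}\Psi_n\le C\mathcal Q$.

By \eqref{eq:R}, the running costs differ by at most $C\E[M(\Rc+\omega+I\one_{a\ne a'})]$. Use $x\le\alpha x^2+1/\alpha$ and Lemma~\ref{lem:geometry}, and average over $\br$. This bounds the difference by $C\alpha\mathcal Q+C/\alpha$. Since $\kappa'$ was arbitrary, \eqref{eq:adapted} shows that the infimum in \eqref{eq:Gmf} for $(t,\mu,\varphi)$ exceeds the one for $(s,\nu,\varphi')$ by at most $C\alpha\mathcal Q+C/\alpha$.

\emph{Step 3: The first-order term.}
For any lift, the difference of the two $H$ terms equals
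\[
\E\big[M\big(I\,H(t,X,\mu,\alpha p(X))-I'H(s,Y,\nu,\alpha p'(Y))\big)\big].
\]
By Lemma~\ref{lem:det}, replacing both $p(X)$ and $p'(Y)$ by $2Z$ costs at most $C\alpha n^{-1}(\Ic+\Ic')$. By \eqref{eq:R}, what remains is at most
\[
C\E[M(1+\alpha|Z|)(\Rc+\omega)]\le C\alpha\E[M(\Rc+\omega)^2]+C/\alpha .
\]
After averaging over $\br$, the total is again at most $C\alpha\mathcal Q+C/\alpha$.

\emph{Step 4: Absorption.}
The difference of the two Laplacian terms is $\lambda\alpha\mathcal S$, where $\mathcal S=8d-\Ic-\Ic'$. The quantity $\mathcal S$ is $\Lc^{\Gamma,\Gamma'}\Psi_n$ for the constant coefficients $\beta=(0,\sqrt2I_d,0,0)$. So \eqref{eq:key} gives $\mathcal S\le C(\Psi_n+\e_n)$. Adding the three contributions and substituting $\Ic+\Ic'=8d-\mathcal S$, we obtain
\[
G(t,\mu,\varphi)-G(s,\nu,\varphi')\le C\alpha\big(\Psi_n+\e_n+\omega^2+n^{-1}\big)+C/\alpha+\alpha(\lambda-C/n)\mathcal S .
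\]
For large $n$ the factor $\lambda-C/n$ lies in $[0,\lambda]$, and (iii) follows.
\end{proof}

\section{Failure of comparison for degenerate pointwise Hamiltonians}\label{sec:counter}

The hypothesis $\lambda>0$ cannot be removed from Theorem~\ref{thm:mfc}. The obstruction is that individual controls can split an atom, while a smooth test function has only one gradient there. The same phenomenon motivates the relaxed Hamiltonians of \cite{Bertucci}. Let $d=1$ and consider
\begin{equation}\label{eq:counter}
-\pa_tu+\la F(D_\mu u),\mu\ra=0 .
\end{equation}
This is \eqref{eq:Gmf} with $\lambda=0$, $H=-F$, $\beta=0$ and $r=0$.

\begin{proposition}\label{prop:counter}
Comparison fails for \eqref{eq:counter} in each of the following cases.
\begin{enumerate}[(i)]
\item $F(p)=|p|$, with a bounded subsolution and a bounded Lipschitz supersolution.
\item $F(p)=\operatorname{dist}(p,\mathbb Z)$, with a subsolution and a supersolution that are both Lipschitz and agree at time $T$.
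\end{enumerate}
\end{proposition}

\begin{proof}
On $(0,1)$ with Lebesgue measure, let $Q$ be the quantile function of $\mu$ and put $S(\xi)=\operatorname{sign}(2\xi-1)$.

(i) Let $u$ be the indicator of the closed set of Dirac masses. Suppose that $u-\varphi$ is maximal at $(t,\mu)$. Then $\pa_t\varphi\ge0$. If $\mu=\delta_x$, then $y\mapsto\varphi(t,\delta_y)$ is minimal at $x$. Otherwise $\varphi(t,\cdot)$ has a local minimum at $\mu$. In both cases $D_\mu\varphi=0$ $\mu$-a.e., so $u$ is a subsolution.

Let $\mathsf g(\mu)=\iint|x-y|\,\mu(dx)\mu(dy)=2\int_0^1(2\xi-1)Q\,d\xi$ and
\[
v(t,\mu)=\big(1-\mathsf g(\mu)-(T-t)\big)^+ .
\]
The measure $\mu_\tau$ with quantile function $Q+\tau S$ has $\mathsf g(\mu_\tau)=\mathsf g(\mu)+\tau$. Hence $v(t+\tau,\mu_\tau)=v(t,\mu)$. At a minimum of $v-\varphi$ this gives $\pa_t\varphi+\E[D_\mu\varphi(Q)S]\le0$, so $v$ is a supersolution. Finally, $u(T,\cdot)\le v(T,\cdot)$, but $u(0,\delta_0)=1>v(0,\delta_0)$.

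(ii) Let $\mathsf n(\mu)=\min_y\la|\cdot-y|,\mu\ra$. As a function of a random variable $X\in L^2$, $\mathsf n$ is the support function of the set $\mathcal C=\{S':|S'|\le1,\ \E S'=0\}$. At $X=Q$ the supremum is attained by $S$. Put
\[
u=-\mathsf n-\tfrac13(T-t),\qquad v=v_1\wedge v_{1/2},\qquad v_y=-y\,\mathsf n-F(y)(T-t).
\]
Then $u(T,\cdot)=v(T,\cdot)$, while $u(0,\delta_0)=-T/3>-T/2=v(0,\delta_0)$.

Suppose that $v_y-\varphi$ is minimal at $(t,\mu)$. Then $\pa_t\varphi\le F(y)$, and for every $X\in L^2$,
\[
\varphi(t,\operatorname{Law}X)-\varphi(t,\mu)\le-y\,\E[S(X-Q)].
\]
Thus $D_\mu\varphi(Q)=-yS$, and $v_y$ is a supersolution. The minimum $v$ is then a supersolution too.

Suppose that $u-\varphi$ is maximal at $(t,\mu)$. Then $\pa_t\varphi\ge1/3$, and $S'=-D_\mu\varphi(Q)$ is a subgradient of the convex function $\mathsf n$ at $Q$. So $S'\in\mathcal C$, and $\E[S'(Q-y_0)]=\E|Q-y_0|$ for a median $y_0$. Hence $|S'|=1$ off the event $\{Q=y_0\}$. On this event, which has some probability $\theta$, the variable $S'$ equals a constant $y\in[-1,1]$. Since $\E S'=0$, we have $\theta|y|\le1-\theta$. Therefore
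\[
\la F(D_\mu\varphi),\mu\ra=\theta F(y)\le\frac{F(y)}{1+|y|}\le\frac13,
\]
and $u$ is a subsolution.
\end{proof}

Two cases are not settled here. One is comparison for continuous functions in \eqref{eq:Gmf} with $\lambda=0$ and $H=0$. The other is the uniformly elliptic case in which two opposing players both control the volatility particle by particle. We also prove existence only for the problems of Theorem~\ref{thm:value}.

\appendix

\section{Estimates for the penalization}\label{app:pen}

\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
To bound $\D_\br(\mu,\mu)$, couple $k*\mu$ with $k'*\mu$ by adding independent noises to the same point, and couple $\rho$ with $\rho'$ arbitrarily. Since $\ell(z)\le2|z|^2$, the cost is at most $C(n^{-2}+\eta n^2)\le C/n$.

Now fix a lift and write $\D_\br=\D_\br(\mu,\nu)=\E[c]$. By \eqref{eq:elementary}, \eqref{eq:lift} and Chebyshev's inequality,
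\[
\E[m\one_{\Gc^c}]\le4\eta+2(\|\mu\|^2+\|\nu\|^2)n^{-2},\qquad\E[mI|U-X|_\T^2]\le4dn^{-2}.
\]
The measure $\E[m\one_{\Gc^c}I;\,X\in\cdot\,]$ is dominated by $2\mu$ and has mass $O(n^{-2})$. By uniform integrability, its integral against $(1+|x|)^2$ tends to $0$ uniformly over $K$. The same bounds hold on the primed side. Thus
\begin{equation}\label{eq:E}
\E[m\Ec^2]+\E[m\one_{\Gc^c}]\le\e_n .
\end{equation}

Let $\bar M=M\wedge M'$. Put $\Gc_1=\Gc$ if $q=2$, and $\Gc_1=\Gc\cap\{|Z|\le1\}$ if $q=1$. The measure $\gamma=\E[\bar M\one_{\Gc_1};(X,Y)\in\cdot\,]$ has marginals dominated by $\mu$ and $\nu$. On $\Gc_1$ we have $|Z|^2\le\ell(Z)$, so
\[
\int|x-y|^2d\gamma\le2\E[m\one_{\Gc_1}(|Z|^2+\Ec^2)]\le2\D_\br+2\e_n .
\]
Complete $\gamma$ to a coupling of $\mu$ and $\nu$ by coupling the two remainders arbitrarily. This gives
\[
W_q^q(\mu,\nu)\le\int|x-y|^qd\gamma+2\E\big[(M-\bar M\one_{\Gc_1})I|X|^q\big]+2\E\big[(M'-\bar M\one_{\Gc_1})I'|Y|^q\big].
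\]
If $q=2$, then $M=M'=\bar M=m$, and the last two terms are controlled by \eqref{eq:E}.

If $q=1$, write $M-\bar M\one_{\Gc_1}=(M-\bar M)+\bar M\one_{\Gc_1^c}$. By Cauchy--Schwarz and \eqref{eq:lift},
\begin{align*}
\E[(M-\bar M)I|X|]&\le\|\mu\|\,\E[(M-\bar M)^2/M]^{1/2}\le\|\mu\|\,(2\D_\br)^{1/2},\\
\E[\bar M\one_{\Gc_1^c}I|X|]&\le\|\mu\|\,\E[m\one_{\Gc_1^c}]^{1/2}\le\|\mu\|\,(\D_\br+\e_n)^{1/2}.
\end{align*}
The last step uses that $\ell(Z)>1$ when $|Z|>1$. The primed term is treated in the same way.

In both cases $W_q^2\le C_K\D_\br+\e_n$, after enlarging $\e_n$. The bound on $\E[m\mathsf w(Z)\Rc^2]$ now follows from \eqref{eq:elementary}, \eqref{eq:E} and $\E m\le2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
\emph{Step 1: Reduction to bounded coefficients.}
Replace $\beta$ by $\beta\one_{|\beta|\le j}$ and recenter $h$, and do the same for $\beta'$. As $j\to\infty$ the new coefficients converge in $L^2(\Gamma)$ and $L^2(\Gamma')$, so $\Lc^{\Gamma,\Gamma'}\Psi$ converges. By \eqref{eq:elementary} and \eqref{eq:lift}, the hypothesis persists with constants $2C_1$ and $2C_2+o(1)$, uniformly in $\br$. We may therefore assume that $\beta$ and $\beta'$ are bounded.

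\emph{Step 2: Perturbing the measures.}
Let $\xi\in\{\pm1\}^{d_1}$ and $\zeta\in\{\pm1\}^{d_0}$ be uniform, and independent of each other and of everything else. For small $\tau>0$ put
\[
e_\tau(\beta)=\tau(\sigma\xi+\sigma_0\zeta)+\tau^2(b-\sigma_0h),\qquad
\la f,\mu_\tau^\zeta\ra=\int\E_\xi\big[(1+\tau h\cdot\zeta)f(x+e_\tau(\beta))\big]\,d\Gamma .
\]
This defines a probability measure, because $h$ is bounded and centered. Define $\nu_\tau^\zeta$ from $\Gamma'$ with the same $\zeta$. Taylor's formula gives
\[
P\mu_\tau^\zeta=P\mu+\tau\mathbf B_\Gamma\zeta+\tau^2\mathbf A^\zeta+O(\tau^3),\qquad\E_\zeta\mathbf A^\zeta=\mathbf A_\Gamma .
\]
Here the drift $-\sigma_0h$ cancels the average of the cross term $(h\cdot\zeta)\,\nabla f\cdot\sigma_0\zeta$. Since $\psi$ is smooth,
\begin{equation}\label{eq:taylor}
\E_\zeta\Psi(\mu_\tau^\zeta,\nu_\tau^\zeta)=\Psi(\mu,\nu)+\tau^2\Lc^{\Gamma,\Gamma'}\Psi+O(\tau^3).
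\end{equation}

\emph{Step 3: Perturbing the coupling.}
Fix $\br$ and the lift from the hypothesis. Put $\hat\beta=I\beta$ and $\hat\beta'=I'\beta'$, and let $\Delta b,\Delta\sigma,\Delta\sigma_0,\Delta h$ be the components of $\hat\beta-\hat\beta'$. Define
\[
U_\tau=U+e_\tau(\hat\beta),\qquad M_\tau=M(1+\tau\hat h\cdot\zeta),
\]
and define $U'_\tau,M'_\tau$ similarly. By \eqref{eq:lift}, for each value of $\zeta$ this is a weighted coupling of $k*\mu_\tau^\zeta+\rho$ and $k'*\nu_\tau^\zeta+\rho'$. If $q=2$, the constraint $M_\tau=M'_\tau$ holds because $h=0$. Since $\ell$ is radially increasing, the cost of this coupling is at most the expectation, given $\zeta$, of
\[
c_\tau=M_\tau+M'_\tau-m_\tau\Big(2-\ell\big(Z+e_\tau(\hat\beta)-e_\tau(\hat\beta')\big)\Big),
\]
where $m_\tau$ is the harmonic mean of $M_\tau$ and $M_\tau'$. With $\theta=M'/(M+M')$,
\[
m_\tau=m\Big(1+\tau\big(\theta\hat h+(1-\theta)\hat h'\big)\cdot\zeta-\tau^2\theta(1-\theta)(\Delta h\cdot\zeta)^2+O(\tau^3)\Big).
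\]
Average over $\xi$ and $\zeta$. The mean of $M_\tau+M'_\tau$ is unchanged and the terms of order $\tau$ vanish. Hence $\E_{\xi,\zeta}c_\tau=c+\tau^2m\,\mathsf Q+O(\tau^3)$, where
\begin{align*}
\mathsf Q={}&\theta(1-\theta)(2-\ell(Z))|\Delta h|^2+\nabla\ell(Z)\cdot\Big(\Delta b-\big((1-\theta)\hat\sigma_0+\theta\hat\sigma_0'\big)\Delta h\Big)\\
&+\tfrac12\tr\big(D^2\ell(Z)(\Delta\sigma\Delta\sigma^\top+\Delta\sigma_0\Delta\sigma_0^\top)\big).
\end{align*}
To combine the terms containing both $\sigma_0$ and $h$, we used the identity
\[
\Delta\sigma_0\big(\theta\hat h+(1-\theta)\hat h'\big)-\hat\sigma_0\hat h+\hat\sigma_0'\hat h'=-\big((1-\theta)\hat\sigma_0+\theta\hat\sigma_0'\big)\Delta h .
\]
The remainder $O(\tau^3)$ depends on $n$ and on the bound for the coefficients, but not on $\br$ or the lift.

In both cases $|\nabla\ell(z)|\le C\mathsf w(z)|z|$ and $|D^2\ell|\le C\mathsf w$. If $q=2$, then $\Delta h=0$. If $q=1$, then $0\le2-\ell\le2\mathsf w$ and $|\hat\sigma_0|,|\hat\sigma_0'|\le L$. Thus
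\[
\mathsf Q\le C\,\mathsf w(Z)\big(|Z|^2+|\hat\beta-\hat\beta'|^2\big).
\]
By \eqref{eq:elementary} and the hypothesis,
\[
\E_\zeta\D_\br(\mu_\tau^\zeta,\nu_\tau^\zeta)\le\D_\br(\mu,\nu)+C\tau^2\big((1+C_1)\D_\br(\mu,\nu)+C_2\big)+O(\tau^3).
\]
This inequality no longer involves the lift. Integrate it in $\br$, compare with \eqref{eq:taylor}, and let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
\emph{Step 1: Potentials.}
Let $\varrho,\varrho'\in E$ be strictly positive and of equal mass. Kantorovich duality \cite[Chapter~1]{San} gives potentials $\phi,\phi'$, conjugate to each other for the cost $|\cdot|_\T^2$, with $\D=\int\phi\varrho+\int\phi'\varrho'$. They are Lipschitz, with a constant depending only on $n$ and $d$, and $D^2\phi,D^2\phi'\le2I_d$ as measures. Under any optimal coupling, $\phi(U)+\phi'(U')=|Z|^2$. Since $U$ and $U'$ have densities, differentiation gives
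\begin{equation}\label{eq:grad}
\nabla\phi(U)=2Z=-\nabla\phi'(U')\qquad\text{a.s.}
\end{equation}
The densities are positive, so \eqref{eq:grad} determines the potentials once we require $\int\phi=0$. By Arzel\`a--Ascoli, they depend continuously on $(\varrho,\varrho')$ in the uniform norm. By duality, $\D$ is therefore $C^1$ on strictly positive pairs of a given mass, with derivative $(\phi,\phi')$.

Let $\phi_\br$ be the first potential for $\D_\br(\mu,\nu)$, and let $\bar\phi$ be its average over $\br$. Since $k$ is even, $p=\nabla k*\bar\phi$. In particular $\dv p\le2d$, so $\Ic\ge2d$.

As $\mu,\nu,\eta,\br$ vary, the pairs $(k*\mu+\rho,k'*\nu+\rho')$ stay in a fixed compact set of strictly positive pairs. Also $\|\rho\|_\infty,\|\rho'\|_\infty\le2\eta/|\T|$. By uniform continuity, if $\eta$ is small enough then
\begin{equation}\label{eq:close}
\|k*(\phi_\br-\bar\phi)\|_{C^2}\le\varsigma\qquad\text{for all }\mu,\nu,\br .
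\end{equation}

\emph{Step 2: A Poincar\'e inequality.}
Let $N,N'$ be independent with law $\mathcal N(0,\varsigma^2I_d)$, and let $F$ be smooth and periodic. Differentiate $F(x+N\sin\theta+N'\cos\theta)$ in $\theta$ and integrate over $[0,\pi/2]$. The velocity is independent of the position, so
\[
\E|F(x+N)-F(x+N')|\le C\varsigma\,\E|DF(x+N)| .
\]
This is the Maurey--Pisier inequality \cite{Pisier}. By mollification it extends to functions of bounded variation. Since $k$ and $\gamma_\varsigma$ are comparable,
\[
\int|F(u)-k*F(x)|\,k(u-x)\,du\le C\varsigma\,(k*|DF|)(x).
\]
Take $F=\nabla\phi_\br$. The measure $2I_d-D^2\phi_\br$ is nonnegative, so $|D^2\phi_\br|\le4d-\Delta\phi_\br$. Integrating against $\mu$ and using \eqref{eq:lift} and \eqref{eq:grad}, we get
\[
\E\big[MI\,|2Z-\nabla k*\phi_\br(X)|\big]\le C\varsigma\big(4d-\la\Delta k*\phi_\br,\mu\ra\big).
\]
By \eqref{eq:close} and $\Ic\ge2d$, we may replace $\phi_\br$ by $\bar\phi$ on both sides at the cost of a larger $C$. This is the first estimate. The second follows in the same way from $p'=-\nabla k'*\bar\phi'$.
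\end{proof}

\section{A variational principle and localization}\label{app:loc}

\begin{lemma}\label{lem:var}
Let $F:[0,T]\times\Pc\to\R$ be upper semicontinuous and bounded above, and let $\e>0$. There is a smooth $\chi\ge0$ with $|\nabla\chi|\le C\e|x|$ and $|D^2\chi|\le C\e$ such that $F-\la\chi,\cdot\ra$ attains its maximum. This maximum is at least $\sup F-\e$. The constant $C$ depends only on $\mathsf t$.
\end{lemma}

\begin{proof}
Put $F_0=F$, and write $s_j=\sup F_j$. Given $F_{j-1}$, choose $y_j=(t_j,\mu_j)$ with $F_{j-1}(y_j)\ge s_{j-1}-\e4^{-j}$. Then choose $R_j\ge j$ with $\la\mathsf t_{R_j},\mu_i\ra\le2^{-j}$ for all $i\le j$, and put
\[
F_j=F_{j-1}-\e2^{-j}\la\mathsf t_{R_j},\cdot\ra .
\]
The sum $\chi=\e\sum_j2^{-j}\mathsf t_{R_j}$ is locally finite and satisfies the stated bounds. The function $F_\infty=F-\la\chi,\cdot\ra$ satisfies
\[
s_\infty\ge F_\infty(y_j)\ge s_{j-1}-3\e4^{-j}\ge s_\infty-3\e4^{-j}.
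\]
Hence $(y_j)$ is a maximizing sequence, and $s_\infty\ge s_0-\e$. For $i\ge j$,
\[
s_{j-1}-6\e4^{-j}\le F_\infty(y_i)\le s_{j-1}-\e2^{-j}\la\mathsf t_{R_j},\mu_i\ra .
\]
So $\la\mathsf t_{R_j},\mu_i\ra\le6\cdot2^{-j}$ for all $i$ and $j$. The sequence $(\mu_i)$ is therefore relatively compact, and any limit point of $(y_i)$ is a maximizer.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
Choose $R_1\ge1$ and $R_{i+1}\ge2R_i$ with $\sum_i\la\mathsf t_{R_i},\mu_0\ra<\infty$. Put
\[
\vartheta_j=1+|x|^2+\sum_{i\le j}\mathsf t_{R_i},\qquad\vartheta=\vartheta_\infty,\qquad N_j(x)=1+\#\{i\le j:2R_i\le|x|\}.
\]
Each $x$ lies in at most one annulus $R_i<|x|<2R_i$. Therefore
\[
|\nabla\vartheta_j|\le CN_j|x|,\qquad|D^2\vartheta_j|\le CN_j,\qquad\vartheta_j\ge\tfrac12N_j(1+|x|^2).
\]
Both $N_j$ and $|x|^2$ increase with $|x|$, so $\|\mu\|^2\la N_j,\mu\ra\le\la N_j|x|^2,\mu\ra$. Hence there is $\Lambda_0$, independent of $j$, with
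\begin{equation}\label{eq:lyap}
C_G\big\la\varpi|\nabla\vartheta_j|+\varpi^2|D^2\vartheta_j|,\mu\big\ra\le(\Lambda_0-1)\la\vartheta_j,\mu\ra .
\end{equation}

We treat $u$; the proof for $v$ is symmetric. Let $\varphi=g(t,P\mu)$, which is bounded, and put
\[
F_j=u-\varphi-\delta e^{-\Lambda_0t}\la\vartheta_j,\mu\ra .
\]
These functions are upper semicontinuous and decrease to $F_\infty=\tilde u-\varphi$. By the growth bound on $u$, there are $j_0$ and $C$ with
\begin{equation}\label{eq:coercive}
F_j\le C-\tfrac12\delta'\la\vartheta_j,\mu\ra\qquad(j_0\le j\le\infty).
\end{equation}
Since $\vartheta/|x|^2\to\infty$, the case $j=\infty$, $\varphi=0$ proves (a).

For (b), apply Lemma~\ref{lem:var} to $F_j$ with $\e=1/j$. We obtain $\chi_j$ and a maximizer $y_j=(t_j,\mu_j)$ of $F_j-\la\chi_j,\cdot\ra$ with $F_j(y_j)\ge\sup F_\infty-1/j$. By \eqref{eq:coercive}, $\la\vartheta_j,\mu_j\ra$ is bounded. For $j\ge i$ we have $\vartheta_j\ge i|x|^2$ on $\{|x|\ge2R_i\}$, so $(\mu_j)$ is relatively compact. Pass to a subsequence along which $y_j\to y$. For each $i$,
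\[
F_i(y)\ge\limsup_jF_i(y_j)\ge\limsup_jF_j(y_j)\ge\sup F_\infty .
\]
By monotone convergence, $y$ maximizes $F_\infty$. Its time coordinate is less than $T$, so $t_j<T$ for large $j$.

Apply Definition~\ref{def:visc} at $y_j$ with the test function $\varphi+\delta e^{-\Lambda_0t}\la\vartheta_j,\mu\ra+\la\chi_j,\mu\ra$. Assumption~\ref{ass:G}(ii) and \eqref{eq:lyap} give
\[
-\pa_t\varphi(y_j)-G(t_j,\mu_j,\varphi)\le-\delta e^{-\Lambda_0t_j}\la\vartheta_j,\mu_j\ra+\frac Cj(1+\|\mu_j\|^2)\le-\delta'+\frac{C'}j .
\]
Let $j\to\infty$ and use Assumption~\ref{ass:G}(i).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BCFP} E.~Bandini, A.~Cosso, M.~Fuhrman and H.~Pham. Randomized filtering and Bellman equation in Wasserstein space for partial observation control problem. \emph{Stochastic Process. Appl.} 129 (2019), 674--711.

\bibitem{BCEQTZ} E.~Bayraktar, H.~Cheung, I.~Ekren, J.~Qiu, H.~M.~Tai and X.~Zhang. Viscosity solutions of fully second-order HJB equations in the Wasserstein space. arXiv:2501.01612.

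\bibitem{BEHZ1} E.~Bayraktar, I.~Ekren, X.~He and X.~Zhang. Comparison for semi-continuous viscosity solutions for second-order PDEs on the Wasserstein space. \emph{J. Differential Equations} 455 (2026), 113963.

\bibitem{BEHZ2} E.~Bayraktar, I.~Ekren, X.~He and X.~Zhang. A comparison principle for Wasserstein PDEs with state- and law-dependent common noise. arXiv:2606.04377.

\bibitem{BEZ} E.~Bayraktar, I.~Ekren and X.~Zhang. Comparison of viscosity solutions for a class of second-order PDEs on the Wasserstein space. \emph{Comm. Partial Differential Equations} 50 (2025), 570--613.

\bibitem{Bertucci} C.~Bertucci. Stochastic optimal transport and Hamilton--Jacobi--Bellman equations on the set of probability measures. \emph{Ann. Inst. H. Poincar\'e C} 42 (2025), 1543--1600.

\bibitem{BL} C.~Bertucci and P.-L.~Lions. An approximation of the squared Wasserstein distance and an application to Hamilton--Jacobi equations. arXiv:2409.11793.

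\bibitem{BP} J.~M.~Borwein and D.~Preiss. A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions. \emph{Trans. Amer. Math. Soc.} 303 (1987), 517--527.

\bibitem{CPSV} L.~Chizat, G.~Peyr\'e, B.~Schmitzer and F.-X.~Vialard. Unbalanced optimal transport: dynamic and Kantorovich formulations. \emph{J. Funct. Anal.} 274 (2018), 3090--3123.

\bibitem{CTT} J.~Claisse, D.~Talay and X.~Tan. A pseudo-Markov property for controlled diffusion processes. \emph{SIAM J. Control Optim.} 54 (2016), 1017--1029.

\bibitem{CGKPR} A.~Cosso, F.~Gozzi, I.~Kharroubi, H.~Pham and M.~Rosestolato. Master Bellman equation in the Wasserstein space: uniqueness of viscosity solutions. \emph{Trans. Amer. Math. Soc.} 377 (2024), 31--83.

\bibitem{CKLS} A.~M.~G.~Cox, S.~K\"allblad, M.~Larsson and S.~Svaluto-Ferro. Controlled measure-valued martingales: a viscosity solution approach. \emph{Ann. Appl. Probab.} 34 (2024).

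\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{DJS} S.~Daudin, J.~Jackson and B.~Seeger. Well-posedness of Hamilton--Jacobi equations in the Wasserstein space: non-convex Hamiltonians and common noise. \emph{Comm. Partial Differential Equations} 50 (2025), 1--52.

\bibitem{DS} S.~Daudin and B.~Seeger. A comparison principle for semilinear Hamilton--Jacobi--Bellman equations in the Wasserstein space. \emph{Calc. Var. Partial Differential Equations} 63 (2024).

\bibitem{FKK} M.~Fujisaki, G.~Kallianpur and H.~Kunita. Stochastic differential equations for the non linear filtering problem. \emph{Osaka J. Math.} 9 (1972), 19--40.

\bibitem{GS} F.~Gozzi and A.~\'Swi\c{e}ch. Hamilton--Jacobi--Bellman equations for the optimal control of the Duncan--Mortensen--Zakai equation. \emph{J. Funct. Anal.} 172 (2000), 466--510.

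\bibitem{LMS} M.~Liero, A.~Mielke and G.~Savar\'e. Optimal entropy-transport problems and a new Hellinger--Kantorovich distance between positive measures. \emph{Invent. Math.} 211 (2018), 969--1117.

\bibitem{Lions} P.-L.~Lions. Viscosity solutions of fully nonlinear second order equations and optimal stochastic control in infinite dimensions. Part II: optimal control of Zakai's equation. In \emph{Stochastic Partial Differential Equations and Applications II}, Springer, 1989, 147--170.

\bibitem{Martini} M.~Martini. Kolmogorov equations on the space of probability measures associated to the nonlinear filtering equation: the viscosity approach. \emph{Stoch. Anal. Appl.} 42 (2024), 987--999.

\bibitem{PW} H.~Pham and X.~Wei. Dynamic programming for optimal control of stochastic McKean--Vlasov dynamics. \emph{SIAM J. Control Optim.} 55 (2017), 1069--1101.

\bibitem{Pisier} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.

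\bibitem{San} F.~Santambrogio. \emph{Optimal Transport for Applied Mathematicians}. Birkh\"auser, 2015.

\bibitem{STZ} H.~M.~Soner, V.~Tissot-Daguette and J.~Zhang. Controlled occupied processes and viscosity solutions. arXiv:2411.12080.

\bibitem{SY} H.~M.~Soner and Q.~Yan. Viscosity solutions for McKean--Vlasov control on a torus. \emph{SIAM J. Control Optim.} 62 (2024), 903--923.

\bibitem{WX} H.~Wan and J.~Xiong. Hamilton--Jacobi--Bellman equations in the Wasserstein space for the optimal control of the Kushner--Stratonovich equation. arXiv:2503.02654.

\bibitem{ZTZ} J.~Zhou, N.~Touzi and J.~Zhang. Viscosity solutions for HJB equations on the process space. arXiv:2401.04920.

\end{thebibliography}
\end{document}
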